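\documentclass[reqno,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,mathtools,enumerate}
\usepackage[left=2.5cm,right=2.5cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\title{A criterion for almost sure convergence of the homogeneous parts of polynomial chaoses}
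\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the sequences $(X_i)$ of independent random variables for which almost sure convergence of tetrahedral polynomials of bounded degree forces almost sure convergence of their homogeneous parts. This happens if and only if $\prod_i\inf_{t\in\R}\E\min\{(1-tX_i)^2,R^2\}>0$ for some $R$. Nothing but independence is assumed, and the criterion extends to random vectors. It completes results of Adamczak, who gave a sufficient condition and settled the i.i.d.\ case.

Under the same condition we bound the tails of the homogeneous parts of a Banach space valued polynomial of degree $d$ by the tail of the polynomial. The loss in probability is exponential in $d$ and the loss in level is given by the coefficients of a Chebyshev polynomial. Both are unavoidable, already for i.i.d.\ sequences.
\end{abstract}

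\maketitle

\section{Introduction}\label{sec:introduction}

A polynomial in independent random variables is called tetrahedral if it is affine in each of them. Such polynomials are discrete counterparts of multiple stochastic integrals and are usually studied one homogeneous part at a time (see \cite{KW,OD}). It is therefore useful to know when the parts are controlled by the whole. For centered variables and $L_p$ norms, $p\ge1$, they always are, by an inequality going back to Kwapie\'n \cite{Kw}. For tails and for almost sure convergence the answer depends on the distribution of the variables.

Poly and Zheng \cite{PZ} discovered that, under moment assumptions, almost sure convergence passes from polynomials of bounded degree to their homogeneous parts. Adamczak \cite{Ad} weakened their assumptions and characterized the i.i.d.\ sequences with this property. In this article we obtain a characterization for arbitrary independent sequences, together with a quantitative version whose dependence on the degree is of optimal order. We first recall the earlier results.

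\subsection{Results by Poly, Zheng and Adamczak}

Let $\X=(X_i)_{i\ge1}$ be a sequence of independent real random variables. Let $Q_k(\X)$ be the closure in probability of the linear span of the products $X_{i_1}\cdots X_{i_k}$, $i_1<\dots<i_k$. In particular $Q_0(\X)$ consists of the constants. Following \cite{Ad}, we say that $\X$ has the \emph{convergence decomposition property} (CDP) if, for every $d$ and all $Z_{n,k}\in Q_k(\X)$ ($1\le n\le\infty$, $0\le k\le d$),
\begin{equation}\label{eq:CDP}
\sum_{k=0}^d Z_{n,k}\to\sum_{k=0}^d Z_{\infty,k}\ \text{ a.s.}\quad\Longrightarrow\quad Z_{n,k}\to Z_{\infty,k}\ \text{ a.s. for all }k\le d.
\end{equation}

Poly and Zheng \cite[Theorem 1.3]{PZ} proved \eqref{eq:CDP} for centered variables of variance one which are bounded in $L_{2+\delta}$. The following theorem collects the results of \cite{Ad} that are closest to ours. Throughout, statement numbers from \cite{Ad} refer to its arXiv version.

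\begin{theorem}[Remark 2.5, Theorems 2.8, 2.12 and Corollary 2.15 in \cite{Ad}]\label{thm:Adamczak}\leavevmode
\begin{enumerate}[(a)]
\item The sequence $\X$ has the CDP if and only if $1\notin Q_1(\X)$.
\item Suppose that $\X$ is tight, that $\sup_{i,x}\p(|X_i-x|<\delta)\le1-\delta$ for some $\delta>0$, and that for some $C,t_0>0$, all $i$ and all $t\in(0,t_0]$,
\begin{equation}\label{eq:Adamczak}
\big|\E X_i\Ind{|X_i|\le1/t}\big|\le C\Big(\frac1t\p(|X_i|>1/t)+t\Var\big(X_i\Ind{|X_i|\le1/t}\big)\Big).
\end{equation}
Then $\X$ has the CDP.
\item For i.i.d.\ sequences the CDP is equivalent to \eqref{eq:Adamczak}. In this case for every $d$ there is $C_d$ such that, for all $Z_k\in Q_k(\X)$ and $t>0$,
\begin{equation}\label{eq:Adamczak-tail}
\sum_{k=0}^d\p(|Z_k|\ge t)\le C_d\,\p(|Z_0+\dots+Z_d|\ge t/C_d).
\end{equation}
The same holds for coefficients in a separable Banach space.
\end{enumerate}
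\end{theorem}

Part (b) covers centered variables of variance one with uniformly integrable squares \cite[Corollary 2.9]{Ad}. A variant involving medians is stated without proof in \cite[Theorem 5.6]{Ad}. The inequality \eqref{eq:Adamczak-tail} is proved by contradiction, which gives no bound on $C_d$. Later, Pratelli and Rigo \cite{PR} showed that when the CDP fails, \eqref{eq:CDP} need not be restored by assuming convergence in $L_2$ as well. They also gave a counterexample of this type for multiple Poisson integrals, which we do not consider here.

We replace (b) by a condition on the individual distributions which is both necessary and sufficient (Theorem \ref{thm:criterion}). We then show that every sequence with the CDP satisfies a sharp form of \eqref{eq:Adamczak-tail} and a contraction principle for tails (Theorem \ref{thm:tails} and Proposition \ref{prop:optimal}).

\section{Results for independent random variables}\label{sec:results}

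This section contains the statements. The proofs are given in Section \ref{sec:proofs}.

\subsection{Preliminaries}\label{sec:prel}

Our arguments work equally well when each variable is replaced by a whole space of variables. Let $\V=(V_i)_{i\ge1}$ be a sequence of linear spaces of real random variables, generating independent $\sigma$-fields. A sequence $\X$ corresponds to $V_i=\R X_i$. Below, $E$ is a real separable Banach space.

\begin{defi}
Let $Q_k(\V,E)$ be the closure in probability of the set of finite sums of terms $a\,\xi_1\cdots\xi_k$, where $a\in E$, $\xi_j\in V_{i_j}$ and $i_1<\dots<i_k$. Put $Q_k(\V)=Q_k(\V,\R)$. We say that $\V$ has the CDP if \eqref{eq:CDP} holds with $Q_k(\V)$ in place of $Q_k(\X)$.
\end{defi}

A function $f\colon\R^{m_1}\times\dots\times\R^{m_n}\to E$ is \emph{multi-affine of degree at most $d$} if $f=\sum_{|I|\le d}f_I$, where $I\subset\{1,\dots,n\}$ and $f_I$ is a multilinear function of $(x_i)_{i\in I}$. This class is preserved by affine substitutions in each argument. For $\theta\in\R^n$ we write $\theta x=(\theta_1x_1,\dots,\theta_nx_n)$. We call $X=(X_1,\dots,X_n)$ \emph{admissible} if each $X_i$ is a random vector in $\R^{m_i}$ with coordinates in $V_i$. Then $\ell(X_i)\in V_i$ for every linear functional $\ell$.

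\begin{defi}
For a random variable $\xi$ let $m(\xi)=\E\xi\Ind{|\xi|\le1}$ and $v(\xi)=\E\min\{\xi^2,1\}$. For $R\ge2$ and $C>0$ let
\[
\gamma_i(R)=\inf_{\xi\in V_i}\E\min\{(1-\xi)^2,R^2\},\qquad
\Gamma(R)=\prod_{i=1}^\infty\gamma_i(R),\qquad
\Delta_i(C)=\sup_{\xi\in V_i}\big(m(\xi)-Cv(\xi)\big).
\]
\end{defi}

Since $0\in V_i$, all these numbers lie in $[0,1]$. The function $\Gamma$ is nondecreasing.

Finally, let $T_d$ be the Chebyshev polynomial of the first kind of degree $d\ge1$ and write
\[
T_d(1+2s)=\sum_{k=0}^dM_{d,k}s^k,\qquad\text{so that}\quad M_{d,k}=\frac{d}{d+k}\binom{d+k}{2k}4^k.
\]
Thus $M_{d,0}=1$, $M_{d,1}=2d^2$ and $\sum_kM_{d,k}=T_d(3)\le6^d$.

\subsection{Main results}\label{sec:main}

We begin with the characterization.

\begin{theorem}\label{thm:criterion}
The following conditions are equivalent.
\begin{enumerate}[(i)]
\item $\V$ has the CDP.
\item $1\notin Q_1(\V)$.
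\item $\Gamma(R)>0$ for some $R$.
\item No $V_i$ contains $1$ in its closure in probability, and $\sum_i\Delta_i(C)<\infty$ for some $C$.
\end{enumerate}
If they hold, then \eqref{eq:CDP} is valid also for $Z_{n,k}\in Q_k(\V,E)$.
\end{theorem}

\begin{remark}
For a sequence $\X$, condition (iii) is the one in the abstract. It resembles Kakutani's criterion for equivalence of product measures \cite{Ka}. Condition (iv) says that no $X_i$ is a.s.\ equal to a nonzero constant and that for some $C$,
\begin{equation}\label{eq:series}
\sum_{i=1}^\infty\sup_{t>0}\Big(t\big|\E X_i\Ind{|X_i|\le1/t}\big|-C\,\E\min\{t^2X_i^2,1\}\Big)_+<\infty.
\end{equation}
Under the assumptions of Theorem \ref{thm:Adamczak}(b), every term of this series vanishes for large $C$. Indeed, \eqref{eq:Adamczak} covers $t\le t_0$, while for $t>t_0$ we have $|m(tX_i)|\le1$ and $v(tX_i)\ge\delta\min\{t_0^2\delta^2,1\}$. So tightness is not needed, and the exact condition is that the violations of an inequality of type \eqref{eq:Adamczak} be summable.
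\end{remark}

For many square integrable sequences the criterion takes a simple form.

\begin{cor}\label{cor:L2}
Let $X_i$ be independent, with $\sigma_i^2=\Var X_i\in(0,\infty)$ and $\inf_i\E|X_i-\E X_i|/\sigma_i>0$. Then $\X$ has the CDP if and only if $\sum_i(\E X_i)^2/\sigma_i^2<\infty$.
\end{cor}

For centered variables of variance one it is thus enough that $\inf_i\E|X_i|>0$, which is weaker than uniform integrability of the squares.

\begin{example}
Let $X_i$ take two distinct nonzero values, with probabilities $p_i,1-p_i\in(0,1)$. Considering separately which of the two values is truncated, we find
\[
\gamma_i(R)=\min\Big\{\frac{\Var X_i}{\E X_i^2},\,R^2p_i,\,R^2(1-p_i)\Big\}.
\]
Hence the CDP holds if and only if $\inf_i\min\{p_i,1-p_i\}>0$ and $\sum_i(\E X_i)^2/\E X_i^2<\infty$. The centered case is \cite[Example 2.11]{Ad}. If instead $\p(X_i=1)=p_i=1-\p(X_i=0)$, then $\gamma_i(R)=1-p_i$, and the CDP is equivalent to $\prod_i(1-p_i)>0$.
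\end{example}

\begin{example}
General spaces $V_i$ allow one to treat polynomials which are not tetrahedral. Let $X_i$ be i.i.d.\ with $\E X_1^{2d}<\infty$, and let $V_i$ be spanned by $X_i^j-\E X_i^j$, $1\le j\le d$. The norms of $L_1$ and $L_2$ are equivalent on $V_i$, so the estimate \eqref{eq:L2} below gives $\Delta_i(C)=0$ for large $C$. Consequently, if arbitrary polynomials of degree at most $d$ in the $X_i$ tend to zero a.s., then so do the terms of each order in their Hoeffding decompositions.
\end{example}

The sufficiency in Theorem \ref{thm:criterion} is a consequence of the following inequalities.

\begin{theorem}\label{thm:tails}
Assume that $\Gamma=\Gamma(R)>0$ and let $\lambda>\Gamma^{-1/2}$. There is a constant $K$, depending only on $R$, $\Gamma$ and $\lambda$, such that the following holds for all $d\ge1$, all $E$ and all $t>0$.
\begin{enumerate}[(a)]
\item If $Z_k\in Q_k(\V,E)$, $k=0,\dots,d$, then
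\begin{equation}\label{eq:reverse}
\p\Big(\max_{0\le k\le d}\frac{\|Z_k\|}{M_{d,k}}>\lambda t\Big)\le K^d\,\p\big(\|Z_0+\dots+Z_d\|>t\big).
\end{equation}
\item If $X$ is admissible, $f$ is $E$-valued and multi-affine of degree at most $d$, and $\theta\in[0,1]^n$, then
\begin{equation}\label{eq:contraction}
\p\big(\|f(\theta X)\|>\lambda t\big)\le K^d\,\p\big(\|f(X)\|>t\big).
\end{equation}
\end{enumerate}
Conversely, if (a) or (b) holds for $d=1$, $E=\R$ and some $\lambda,K$, then $\V$ has the CDP.
\end{theorem}

In particular, \eqref{eq:Adamczak-tail} holds for every sequence with the CDP, with $C_d$ growing at most exponentially in $d$. Integrating \eqref{eq:reverse} gives $\E\|Z_k\|^p\le K^d(\lambda M_{d,k})^p\,\E\|Z_0+\dots+Z_d\|^p$ for every $p>0$. For symmetric variables, contraction principles for tails of multilinear forms were obtained in \cite{dlPMSS}.

\begin{cor}\label{cor:iid}
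Let $X_i$ be i.i.d. Then $\X$ has the CDP if and only if $\Gamma(R)=1$ for some $R$. In that case \eqref{eq:reverse} and \eqref{eq:contraction} hold for every $\lambda>1$, with $K$ depending only on $\lambda$ and the law of $X_1$.
\end{cor}

Our last result shows that none of the three losses in \eqref{eq:reverse} can be avoided in the class of i.i.d.\ sequences with the CDP, even for $E=\R$.

\begin{prop}\label{prop:optimal}\leavevmode
\begin{enumerate}[(a)]
\item For the Rademacher sequence, the factor $K^d$ in \eqref{eq:reverse} cannot be replaced by a number smaller than $2^d$, however large $\lambda$ is.
\item Let $0\le k\le d$ and $A<M_{d,k}$. There are an i.i.d.\ sequence $\X$ with the CDP and $Z_j\in Q_j(\X)$ such that $|Z_0+\dots+Z_d|\le1$ a.s.\ and $\p(|Z_k|>A)>0$.
\item There is an i.i.d.\ sequence with the CDP for which \eqref{eq:reverse} with $d=1$ and $\lambda=1$ fails for every $K$.
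\end{enumerate}
\end{prop}

We do not determine the best value of $K$, nor the best $\lambda$ when $\Gamma<1$. Note also that in (b) the distribution is allowed to depend on $d$ and $A$.

\section{Further comments}

\subsection{Overview of the proof}

The proofs in \cite{Ad} rest on the decoupling inequalities of de la Pe\~na and Montgomery-Smith \cite{dlPMS}. These cannot hold with constants exponential in $d$. To see this, take $n$ independent symmetric variables, each nonzero with probability $1/n$. Their $d$-th elementary symmetric polynomial is nonzero with probability at most $1/d!$, whereas its decoupled version is nonzero with probability at least $e^{-d}-o(1)$ as $n\to\infty$. We therefore argue differently.

The main step is to show that a real polynomial $f(X)$ exceeds a fixed multiple of its constant term in absolute value with probability at least $K^{-d}$. Since $f(X)$ may have no moments, we work with a negative moment of a related quantity. We multiply the variables by independent factors of mean one and large variance, and let $N$ be the mean square of $f$ with respect to these factors. When the variables are revealed one by one, $1/N$ is a supermartingale up to the factors $\gamma_i(R)^{-1}$ (Lemma \ref{le:negative}). The auxiliary factors can be removed at an exponential cost (Lemma \ref{le:crude}). A stopping argument then raises the level from an exponentially small one to a constant (Proposition \ref{prop:small-ball}).

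The remaining ingredients come from earlier work. The passage from $f(X)$ to $f(\theta X)$ by partial resampling, followed by interpolation, follows the Mehler formula approach of Poly and Zheng \cite{PZ}. The combination of a norming functional with the Bonami and Paley--Zygmund inequalities is used in \cite{dlPMS}. Markov-type inequalities are a standard tool for low degree functions on the discrete cube, with Chebyshev polynomials providing the extremal examples; see \cite{EI}. The proof of necessity in Theorem \ref{thm:criterion} adapts the construction given in \cite{Ad} for i.i.d.\ variables.

\subsection{Organisation of the article}

Subsection \ref{sec:lemmas} contains the lower bounds for real polynomials. In Subsection \ref{sec:proofs-main} we deduce from them the results of Section \ref{sec:results}. Two classical inequalities are stated and proved in Appendix \ref{app}.

\section{Proofs of results for independent random variables}\label{sec:proofs}

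We write $\eps=(\eps_i)$ and $\eps'=(\eps_i')$ for Rademacher sequences, independent of each other and of everything else, and $\E_\eps$ for integration with respect to $\eps$ only. Operations on sequences are performed coordinatewise.

\subsection{Technical lemmas}\label{sec:lemmas}

We first compare the two quantities appearing in Theorem \ref{thm:criterion}.

\begin{lemma}\label{le:comparison}
For all $i$, $R\ge2$ and $C>0$,
\[
2\Delta_i(R^2/2)\le1-\gamma_i(R),\qquad 1-\gamma_i(2C+3)\le(4C+4)\Delta_i(C).
\]
\end{lemma}

\begin{proof}
For every real $y$ we have $\min\{(1-y)^2,R^2\}\le1-2y\Ind{|y|\le1}+R^2\min\{y^2,1\}$. Substituting $y=\xi\in V_i$ and integrating gives the first inequality. For the second, let $r=2C+2$. Then
\[
\min\{(1-ry)^2,(r+1)^2\}\ge1-2r\big(y\Ind{|y|\le1}-C\min\{y^2,1\}\big).
\]
Indeed, for $|y|\le1$ the left-hand side equals $1-2ry+r^2y^2$ and $r^2\ge2rC$. For $|y|>1$ it is at least $(r-1)^2=1+2rC$. It remains to substitute $y=\xi/r$ and integrate.
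\end{proof}

In the next three statements we assume that $\Gamma=\Gamma(R)>0$ and write $\gamma_i=\gamma_i(R)$. Moreover, $X$ is admissible and $f$ is real valued and multi-affine of degree at most $d$, where $d\ge1$.

\begin{lemma}\label{le:negative}
Let $B=4R^2$, $\eta_i=1+\sqrt{B^2-1}\,\eps_i$ and $N(x)=\E_\eps f(\eta x)^2$. If $f(0)=1$, then $N(X)>0$ and $\E N(X)^{-1}\le\Gamma^{-1}$.
\end{lemma}

\begin{proof}
We start from the inequality
\begin{equation}\label{eq:pointwise}
\frac1{1-2y/B+y^2}\le1+\frac2B\,y\Ind{|y|\le1}-\frac14\min\{y^2,1\},\qquad y\in\R,
\end{equation}
in which the denominator is positive. Since $B\ge8$, for $|y|>1$ the left-hand side is at most $4/7<3/4$. For $|y|\le1$,
\[
1+\frac{2y}B-\frac1{1-2y/B+y^2}=y^2\,\frac{1+2y/B-4/B^2}{1-2y/B+y^2}\ge y^2\,\frac{11/16}{9/4}\ge\frac{y^2}4.
\]
This proves \eqref{eq:pointwise}. Combining it with Lemma \ref{le:comparison}, we obtain for $\xi\in V_i$,
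\begin{equation}\label{eq:one-step}
\E\frac1{1-2\xi/B+\xi^2}\le1+\frac{2m(\xi)-R^2v(\xi)}B\le2-\gamma_i\le\frac1{\gamma_i}.
\end{equation}

Let $N_i=N(X_1,\dots,X_i,0,\dots,0)$, so that $N_0=1$. Fix $X_1,\dots,X_{i-1}$ and suppose that $N_{i-1}>0$. We can write
\[
f(\eta_1X_1,\dots,\eta_iX_i,0,\dots,0)=g+\eta_ih(X_i),
\]
where the number $g$ and the linear functional $h$ depend on $\eps$ only through $\eps_1,\dots,\eps_{i-1}$. As $\E\eta_i=1$ and $\E\eta_i^2=B^2$,
\[
N_{i-1}=\E_\eps g^2,\qquad N_i=N_{i-1}+2\E_\eps\big(gh(X_i)\big)+B^2\E_\eps h(X_i)^2.
\]
The variable $\xi=-B\,\E_\eps(gh(X_i))/N_{i-1}$ is a linear functional of $X_i$, so it belongs to $V_i$. By the Cauchy--Schwarz inequality $B^2\E_\eps h(X_i)^2\ge\xi^2N_{i-1}$, and therefore
\[
N_i\ge N_{i-1}(1-2\xi/B+\xi^2)>0.
\]
By \eqref{eq:one-step} and independence, $\E(N_i^{-1}\mid X_1,\dots,X_{i-1})\le\gamma_i^{-1}N_{i-1}^{-1}$. The lemma follows by induction.
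\end{proof}

\begin{lemma}\label{le:crude}
There is $\kappa\in(0,1)$, depending only on $R$ and $\Gamma$, such that if $f(0)\ne0$, then
\[
\p\big(|f(X)|>\kappa^d|f(0)|\big)\ge\kappa^d.
\]
\end{lemma}

\begin{proof}
We may assume that $f(0)=1$. Let $\psi(u)=\min\{u,1\}$ for $u\ge0$. This function is concave and nondecreasing, and $\psi(au)\ge a\psi(u)$ for $a\in[0,1]$. For $z\in\R^n$ expand
\[
f(x+zy)=\sum_{|I|\le d}D_I(x,y)\prod_{i\in I}z_i,
\]
where $D_I(x,y)$ is a multilinear function of $(y_i)_{i\in I}$, and put
\[
G(x,y)=\E_\eps f(x+\eps y)^2=\sum_{|I|\le d}D_I(x,y)^2.
\]
Let $X'$ be an independent copy of $X$. We will pass from $G(X,X)$ to $G(X,X-X')$ and then to $f(X)^2$.

\smallskip
\emph{Step 1.} In the notation of Lemma \ref{le:negative}, $N(x)=G(x,\sqrt{B^2-1}\,x)\le B^{2d}G(x,x)$. Since $\psi(u)\ge(1+u^{-1})^{-1}$, that lemma and Jensen's inequality give $\E\psi(N(X))\ge(1+\Gamma^{-1})^{-1}\ge\Gamma/2$. Hence
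\begin{equation}\label{eq:step1}
\E\psi(G(X,X))\ge B^{-2d}\,\Gamma/2.
\end{equation}

\emph{Step 2.} Let $\delta=\Gamma/(2R^2)$. For $\xi\in V_i$ we have $\Gamma\le\gamma_i\le\delta^2+R^2\p(|1-\xi|\ge\delta)$, and $\delta^2\le\Gamma/2$. By homogeneity,
\begin{equation}\label{eq:anti}
\p(|b-\xi|\ge\delta|b|)\ge\delta\qquad\text{for all }b\in\R,\ \xi\in V_i.
\end{equation}
Fix $x$ and $I$. In the second argument of $D_I(x,x)$ replace $x_i$ by $x_i-X_i'$, for one $i\in I$ at a time. Conditionally on the previous replacements, each replacement subtracts a linear functional of $X_i'$ from the current value. Applying \eqref{eq:anti} $|I|$ times, we see that the event
\[
A_I=\big\{|D_I(x,x-X')|\ge\delta^d|D_I(x,x)|\big\}
\]
has probability at least $\delta^d$. The variable $U=\sum_ID_I(x,x)^2\mathbf 1_{A_I}$ satisfies
\[
0\le U\le G(x,x),\qquad\E U\ge\delta^dG(x,x),\qquad G(x,x-X')\ge\delta^{2d}U.
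\]
The first two properties and the concavity of $\psi$ give $\E\psi(U)\ge\delta^d\psi(G(x,x))$. Using the third one and integrating over $x$, we get
\begin{equation}\label{eq:step2}
\E\psi(G(X,X-X'))\ge\delta^{3d}\,\E\psi(G(X,X)).
\end{equation}

\emph{Step 3.} Let $S=(X+X')/2$ and $W=(X-X')/2$. Exchanging $X_i$ with $X_i'$ for any set of indices preserves the law of $(X,X')$. Thus $(S+\eps'W,2\eps'W)$ has the same law as $(X,X-X')$. The variables $\eps_i'(1+2\eps_i)$ are independent and centered, with variance $5$, so
\[
\E_{\eps'}G(S+\eps'W,2\eps'W)=\E_{\eps'}\E_\eps f\big(S+\eps'(1+2\eps)W\big)^2=\sum_{|I|\le d}5^{|I|}D_I(S,W)^2\le5^dG(S,W).
\]
By Jensen's inequality, $\E\psi(G(X,X-X'))\le5^d\,\E\psi(G(S,W))$. On the other hand, Lemma \ref{le:Bonami} gives $\E_\eps\psi(f(S+\eps W)^2)\ge32^{-d}\psi(G(S,W)/4)$, and $S+\eps W$ has the law of $X$. Therefore
\begin{equation}\label{eq:step3}
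\E\psi(f(X)^2)\ge\tfrac14\,160^{-d}\,\E\psi(G(X,X-X')).
\end{equation}

Set $\kappa=\Gamma\delta^3/(16\cdot160B^2)$. By \eqref{eq:step1}, \eqref{eq:step2} and \eqref{eq:step3}, $\E\psi(f(X)^2)\ge2\kappa^d$. Since $\E\psi(f(X)^2)\le\kappa^{2d}+\p(|f(X)|>\kappa^d)$, the proof is complete.
\end{proof}

The level $\kappa^d$ can now be raised to one that does not depend on $d$.

\begin{prop}\label{prop:small-ball}
If $f(0)\ne0$ and $0<u<\sqrt\Gamma$, then
\[
\p\big(|f(X)|>u|f(0)|\big)\ge\frac{\Gamma-u^2}{2R^2}\,\kappa^{3d}.
\]
\end{prop}

\begin{proof}
Assume that $f(0)=1$ and put $p=\p(|f(X)|>u)$, $b=\kappa^{-d}$. Let $F_i=f(X_1,\dots,X_i,0,\dots,0)$ and $\tau=\inf\{i\le n:|F_i|>b\}$, with $\inf\emptyset=\infty$. Given $X_1,\dots,X_i$, the function $f$ is multi-affine in the remaining variables and has constant term $F_i$. By Lemma \ref{le:crude}, on $\{\tau=i\}$ the conditional probability that $|f(X)|>1$ is at least $\kappa^d$. Summing over $i$ and using $u<1$, we obtain $\p(\tau\le n)\le bp$.

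Let $\phi(z)=\min\{z^2,R^2b^2\}$. For $0<|z|\le b$ and $\xi\in V_i$,
\[
\E\phi(z+\xi)\ge z^2\,\E\min\{(1+\xi/z)^2,R^2\}\ge\gamma_iz^2=\gamma_i\phi(z).
\]
The resulting inequality is trivially true for $z=0$ too. Given $X_1,\dots,X_{i-1}$, the increment $F_i-F_{i-1}$ is a linear functional of $X_i$, and $|F_{i-1}|\le b$ on $\{\tau\ge i\}$. As $\gamma_i\le1$, it follows that $\E\phi(F_{i\wedge\tau})\ge\gamma_i\,\E\phi(F_{(i-1)\wedge\tau})$. Since $\phi(F_0)=1$, we conclude that
\[
\Gamma\le\E\phi(F_{n\wedge\tau})\le u^2+R^2b^2\big(p+\p(\tau\le n)\big)\le u^2+2R^2b^3p.\qedhere
\]
\end{proof}

The last lemma concerns only the discrete cube. Its point is that the bound does not deteriorate as $\theta$ approaches the boundary.

\begin{lemma}\label{le:cube}
There is an absolute constant $L$ with the following property. For all $d\ge1$ and $\theta\in[0,1]^n$ there is a probability measure $\nu$ on $\{0,1\}^n$ such that, for every multi-affine $h\colon\R^n\to\R$ of degree at most $d$ and every $w\in(0,1)$,
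\[
\nu\big(|h|\ge w|h(\theta)|\big)\ge(1-w)^2L^{-d}.
\]
\end{lemma}

\begin{proof}
For $\rho\in[0,1]^n$ let $\mu_\rho$ be the product measure on $\{0,1\}^n$ with mean $\rho$. Put $\rho(s)=\frac12+s(\theta-\frac12)$ and $\rho^{(j)}=\rho(j/(2d))\in[\frac14,\frac34]^n$ for $j=0,\dots,d$. We take
\[
\nu=\frac1{d+2}\Big(\mu_\theta+\sum_{j=0}^d\mu_{\rho^{(j)}}\Big).
\]
We may assume that $h(\theta)=1$. Let $H(\rho)=(\partial_Ih(\rho))_{|I|\le d}$ be the vector of mixed partial derivatives of $h$, including $h(\rho)$ itself, and let $|H(\rho)|$ be its Euclidean norm. Expanding $h$ around $\rho$ gives
\[
\int h\,d\mu_\rho=h(\rho),\qquad\int h^2d\mu_\rho=\sum_{|I|\le d}(\partial_Ih(\rho))^2\prod_{i\in I}\rho_i(1-\rho_i).
\]
In particular $\|h\|_{L_2(\mu_\theta)}\le|H(\theta)|$ and $\|h\|_{L_2(\mu_{\rho^{(j)}})}\ge3^{-d}|H(\rho^{(j)})|$. The map $s\mapsto H(\rho(s))$ is a polynomial of degree at most $d$, and $\rho(1)=\theta$. Lagrange interpolation at the points $j/(2d)$ yields
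\[
|H(\theta)|\le\sum_{j=0}^d\frac{(2d)^d}{j!(d-j)!}|H(\rho^{(j)})|\le(4e)^d\max_j|H(\rho^{(j)})|\le33^d\max_j\|h\|_{L_2(\mu_{\rho^{(j)}})}.
\]

If $|H(\theta)|\le2\cdot33^d$, then by the Cauchy--Schwarz inequality
\[
1=\int h\,d\mu_\theta\le w+2\cdot33^d\,\mu_\theta(|h|\ge w)^{1/2}.
\]
Otherwise $\|h\|_{L_2(\mu_{\rho^{(j)}})}\ge2$ for some $j$, and Lemma \ref{le:Bonami} gives $\mu_{\rho^{(j)}}(|h|\ge1)\ge32^{-d}$. In both cases $\nu(|h|\ge w)\ge(1-w)^2/(4(d+2)33^{2d})$, so $L=12\cdot33^2$ suffices.
\end{proof}

\subsection{Proofs of results from Section \ref{sec:main}}\label{sec:proofs-main}

\begin{proof}[Proof of Theorem \ref{thm:tails}(a),(b)]
We begin with (b). Fix $u\in(1/\lambda,\sqrt\Gamma)$ and put $w=1/(u\lambda)\in(0,1)$. Let $X'$ be a copy of $X$, let $\beta$ have the law $\nu$ of Lemma \ref{le:cube}, and take $X,X',\beta$ independent. Conditioning on $\beta$ shows that $Y=\beta X+(1-\beta)X'$ has the same law as $X$.

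Fix $x$ such that $\|f(\theta x)\|>\lambda t$, and a norm one functional $\varphi$ on $E$ with $\varphi(f(\theta x))=\|f(\theta x)\|$. The function $g(y)=\varphi(f(\theta x+(1-\theta)y))$ is multi-affine of degree at most $d$, and $g(0)>\lambda t$. By Proposition \ref{prop:small-ball},
\[
\p\big(|g(X')|>u\lambda t\big)\ge\frac{\Gamma-u^2}{2R^2}\,\kappa^{3d}.
\]
If $|g(y)|>u\lambda t$, apply Lemma \ref{le:cube} to $h(z)=\varphi(f(zx+(1-z)y))$, for which $h(\theta)=g(y)$. It shows that $|h(\beta)|>wu\lambda t=t$ with probability at least $(1-w)^2L^{-d}$. Consequently
\[
\p\big(\|f(Y)\|>t\mid X=x\big)\ge\frac{(\Gamma-u^2)(1-w)^2}{2R^2}\Big(\frac{\kappa^3}L\Big)^d\ge K_0^{-d},
\]
where $K_0$ depends only on $R,\Gamma,\lambda$. Integrating over all such $x$ gives \eqref{eq:contraction} with $K=K_0$.

We turn to (a). Suppose first that each $Z_k$ is a finite sum of terms $a\,\xi_1\cdots\xi_k$. Collecting the finitely many elements of each $V_i$ involved, we obtain an admissible $X$ and a multi-affine $f$ of degree at most $d$ such that $f(sX)=\sum_ks^kZ_k$ for all $s\in\R$. By Lemma \ref{le:Markov},
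\[
\max_k\|Z_k\|/M_{d,k}\le\max_{0\le j\le d}\|f(s_jX)\|
\]
for some deterministic $s_0,\dots,s_d\in[0,1]$. Part (b), the union bound and $d+1\le2^d$ give \eqref{eq:reverse} with $K=2K_0$.

In general, choose finite sums $Z_k^{(l)}\to Z_k$ in probability. For $t'>t$,
\begin{multline*}
\p\Big(\max_k\frac{\|Z_k\|}{M_{d,k}}>\lambda t'\Big)\le\liminf_{l\to\infty}\p\Big(\max_k\frac{\|Z_k^{(l)}\|}{M_{d,k}}>\lambda t'\Big)\\
\le K^d\limsup_{l\to\infty}\p\Big(\Big\|\sum_kZ_k^{(l)}\Big\|>t'\Big)\le K^d\,\p\Big(\Big\|\sum_kZ_k\Big\|>t\Big).
\end{multline*}
It remains to let $t'\searrow t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
(i)$\Rightarrow$(ii). If $1\in Q_1(\V)$, then $Z_{n,0}=1$, $Z_{n,1}=-1$ for $n<\infty$ and $Z_{\infty,0}=Z_{\infty,1}=0$ violate \eqref{eq:CDP}.

(ii)$\Rightarrow$(iv). The first part of (iv) holds because $Q_1(\V)$ is closed and contains $V_i$. Suppose that $\sum_i\Delta_i(C)=\infty$ for every $C$. For fixed $C$ choose $\xi_i\in V_i$ with $m(\xi_i)-Cv(\xi_i)\ge\Delta_i(C)/2$. Then $0\le Cv(\xi_i)\le m(\xi_i)\le1$ and $\sum_im(\xi_i)=\infty$. Thus for some $n$ the number $\mu=\sum_{i\le n}m(\xi_i)$ lies in $[1,2]$, and $\sum_{i\le n}v(\xi_i)\le2/C$. By Chebyshev's inequality, for $r\in(0,1)$,
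\[
\p\Big(\Big|\frac1\mu\sum_{i\le n}\xi_i-1\Big|>r\Big)\le\sum_{i\le n}\p(|\xi_i|>1)+\frac1{r^2}\sum_{i\le n}\E\xi_i^2\Ind{|\xi_i|\le1}\le\frac2{Cr^2}.
\]
Letting $C\to\infty$ we get $1\in Q_1(\V)$, contrary to (ii).

(iv)$\Rightarrow$(iii). Let $R=2C+3$. If $\gamma_i(R)=0$, then $1$ lies in the closure of $V_i$. So all $\gamma_i(R)$ are positive. By Lemma \ref{le:comparison}, $\sum_i(1-\gamma_i(R))<\infty$, whence $\Gamma(R)>0$.

(iii)$\Rightarrow$(i). We treat $E$-valued variables, which also proves the last assertion. We may assume that $d\ge1$. Let $Y_{l,k}=Z_{l,k}-Z_{\infty,k}$. The vector $(Y_{l,k})_{n\le l<n+r}$ belongs to $Q_k(\V,E^r)$, where $E^r$ carries the maximum norm. Applying \eqref{eq:reverse} and letting $r\to\infty$, we obtain
\[
\p\Big(\sup_{l\ge n}\|Y_{l,k}\|>\lambda M_{d,k}t\Big)\le K^d\,\p\Big(\sup_{l\ge n}\Big\|\sum_{j=0}^dY_{l,j}\Big\|>t\Big).
\]
Under the hypothesis of \eqref{eq:CDP}, the right-hand side tends to zero as $n\to\infty$, for every $t>0$. Hence $Y_{l,k}\to0$ a.s.
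\end{proof}

\begin{proof}[Proof of the converse in Theorem \ref{thm:tails}]
If the CDP fails, then by Theorem \ref{thm:criterion} there are finite sums $S_l$ of elements of the spaces $V_i$ such that $1-S_l\to0$ in probability. Apply (a), or (b) with $\theta=0$, to $1-S_l$ and $t=1/(2\lambda)$. This gives $1\le K\,\p(|1-S_l|>t)\to0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:L2}]
By scaling we may assume that $\sigma_i=1$. Let $\mu_i=\E X_i$. Since
\[
\gamma_i(R)\le\inf_t\E(1-tX_i)^2=(1+\mu_i^2)^{-1},
\]
the condition $\sum_i\mu_i^2<\infty$ is necessary.

For sufficiency, let $c\in(0,1]$ and consider any $\xi$ with $\Var\xi=1$, $\E|\xi-\E\xi|\ge c$ and $|\E\xi|\le c/2$. Then $\E\xi^2\le2$ and $\E|\xi|\ge c/2$, so $\p(|\xi|\ge c/4)\ge c^2/32$ by the Paley--Zygmund inequality. It follows that $v(t\xi)\ge2^{-9}c^4\min\{t^2,1\}$. Moreover, $m(t\xi)\le\min\{1,|t\E\xi|+2t^2\}$. With $C=3\cdot2^9c^{-4}$, considering $|t|\le1$ and $|t|>1$ separately, we get
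\begin{equation}\label{eq:L2}
\sup_{t\in\R}\big(m(t\xi)-Cv(t\xi)\big)\le(\E\xi)^2/4.
\end{equation}
If $\sum_i\mu_i^2<\infty$, this applies, with a common $c$, to all but finitely many $X_i$. No $X_i$ is constant, so condition (iv) of Theorem \ref{thm:criterion} holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iid}]
All factors of $\Gamma(R)$ are equal, so $\Gamma(R)\in\{0,1\}$. The corollary follows from Theorems \ref{thm:criterion} and \ref{thm:tails}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:optimal}]
(a) The polynomial $\prod_{i=1}^d(1+\eps_i)$ has constant term $1$ and is nonzero with probability $2^{-d}$. Take $t<1/\lambda$.

(b) For $a\in(0,1)$ let $X_i$ be i.i.d.\ and centered, with values in $\{-a,1\}$. This sequence has the CDP by Corollary \ref{cor:L2}. The polynomial
\[
q(s)=T_d\Big(1-2\,\frac{s+a}{1+a}\Big)
\]
is bounded by $1$ in absolute value on $[-a,1]$. Choose $a$ so small that its coefficient of $s^k$ exceeds $A$ in absolute value. Using the relation $x_i^2=(1-a)x_i+a$, we find a multi-affine $f_n$ of degree at most $d$ which agrees with $q(\frac1n\sum_{i\le n}x_i)$ on $\{-a,1\}^n$. In particular $|f_n(X)|\le1$.

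For $s\in[-a,1]$ let $Y_i$ be i.i.d.\ with values in $\{-a,1\}$ and mean $s$. By the law of large numbers,
\[
f_n(s,\dots,s)=\E f_n(Y)=\E q\Big(\frac1n\sum_{i\le n}Y_i\Big)\to q(s).
\]
The degrees are bounded, so the coefficients of these polynomials in $s$ converge as well. Let $Z_j$ be the homogeneous part of degree $j$ of $f_n(X)$. On the event $\{X_1=\dots=X_n=1\}$, which has positive probability, $Z_k$ equals the coefficient of $s^k$ in $f_n(s,\dots,s)$. For large $n$ we thus have $|Z_k|>A$ on this event.

(c) Let $\p(X_i>r)=r^{-1/2}$ for $r\ge1$. Then $\E X_i\Ind{X_i\le r}\le r\,\p(X_i>r)$ for all $r>0$. So $\Delta_i(1)=0$ and the CDP holds. If \eqref{eq:reverse} were true with $\lambda=1$, then taking $Z_0=1$, $Z_1=-aX_1$ and $t\nearrow1$ would give
\[
1\le K\,\p(|1-aX_1|\ge1)=K\sqrt{a/2}
\]
for all $a\in(0,1)$. This is false for small $a$.
\end{proof}

\appendix
\section{Two classical inequalities}\label{app}

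The first lemma is a standard consequence of a version of Bonami's inequality (see \cite[Chapter 9]{OD}). It applies to Rademacher variables. It also applies to centered Bernoulli variables with parameters in $[\frac14,\frac34]$, for which $\zeta_i^2\le\frac9{16}\le3\E\zeta_i^2$.

\begin{lemma}\label{le:Bonami}
Let $\zeta_1,\dots,\zeta_n$ be independent and centered, with $0<\E\zeta_i^4\le3(\E\zeta_i^2)^2<\infty$. If $h\colon\R^n\to\R$ is multi-affine of degree at most $d$, $d\ge1$, then
\[
\p\big(|h(\zeta)|\ge\tfrac12\|h(\zeta)\|_2\big)\ge32^{-d}.
\]
\end{lemma}

\begin{proof}
We may assume that $\E\zeta_i^2=1$. We show by induction on $n$ that $\E h^4\le16^d(\E h^2)^2$ for all $d\ge0$. This is clear if $n=0$ or $d=0$. Otherwise write $h=g+\zeta_nk$, where $g$ and $k$ do not involve $\zeta_n$ and $k$ has degree at most $d-1$. Since $|\E\zeta_n^3|\le\sqrt3$ and $4\sqrt3|gk^3|\le2g^2k^2+6k^4$,
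\[
\E h^4\le\E g^4+8\E g^2k^2+9\E k^4\le\big(\|g\|_4^2+4\|k\|_4^2\big)^2\le16^d(\E g^2+\E k^2)^2=16^d(\E h^2)^2.
\]
By the Paley--Zygmund inequality, the probability in question is at least $\frac9{16}16^{-d}\ge32^{-d}$.
\end{proof}

The second lemma is a form of V.~Markov's bound on the coefficients of a polynomial.

\begin{lemma}\label{le:Markov}
Let $s_j=(1-\cos(j\pi/d))/2$, $j=0,\dots,d$. If $q(s)=\sum_{k=0}^da_ks^k$ with $a_k\in E$, then $\|a_k\|\le M_{d,k}\max_j\|q(s_j)\|$.
\end{lemma}

\begin{proof}
Let $c_{jk}$ be the coefficient of $s^k$ in $\prod_{i\ne j}\frac{s-s_i}{s_j-s_i}$, so that $a_k=\sum_jc_{jk}q(s_j)$. The nodes are nonnegative and increasing, hence $(-1)^{j+k}c_{jk}\ge0$. The polynomial $T_d(1-2s)$ takes the value $(-1)^j$ at $s_j$. Applying the formula for $a_k$ to it gives $\sum_j|c_{jk}|=M_{d,k}$.
\end{proof}

\end{document}
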